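\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bS{{\mathbb S}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
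\DeclareMathOperator{\Ad}{Ad}
\newcommand{\ltd}[2]{\dim^{#2}_{\mathrm{LT}}(#1)}
\newcommand{\wltd}[2]{\dim^{#2}_{\mathrm{WLT}}(#1)}
\newcommand{\sltd}[2]{\dim^{#2}_{\mathrm{SLT}}(#1)}

\begin{document}

\title{Finiteness and semicontinuity of equivariant dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the weak local-triviality dimension of actions of a compact quantum group is upper semicontinuous on all fields of $C^*$-algebras if and only if the quantum group is finite. Semicontinuity was previously known for cyclic groups of order $2^m$. The positive direction follows from the equivariant projectivity of cones over finite-dimensional $C^*$-algebras, which solves a problem of Phillips, S{\o}rensen and Thiel. For a nontrivial finite quantum group every upper semicontinuous function occurs as a dimension function, while for an infinite one the dimension can jump from at most $1$ to $\infty$. The plain local-triviality dimension fails to be upper semicontinuous for every nontrivial compact quantum group, and the strong one for every nontrivial compact group. Along the way we compute the strong dimension of all odd-dimensional rational noncommutative spheres.
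\end{abstract}

\section{Introduction}

By the Borsuk-Ulam Theorem, any family of odd real-valued continuous functions on $\bS^n$ without a common zero has at least $n+1$ members. The same count can be made in a unital $C^*$-algebra $A$ with an action of $\bZ/2$, and gives the \emph{weak local-triviality dimension}
\[
\wltd{A}{\bZ/2}=\inf\Big\{n\ :\ \sum_{j=0}^n a_j^2\text{ is invertible for some odd self-adjoint }a_0,\dots,a_n\in A\Big\}.
\]
Requiring the sum to be $1$ gives the \emph{plain} dimension, and requiring in addition that the $a_j$ commute gives the \emph{strong} one. Gardella, Hajac, Tobolski and Wu \cite{GHTW} define all three for actions of arbitrary compact quantum groups. Odd self-adjoint elements survive small deformations of $A$, and so does invertibility. It is therefore natural to expect that the weak dimension of an algebra bounds that of all nearby algebras.

Chirvasitu and Passer \cite[Theorem 3.17]{CP} prove this for $\bG=\bZ/2^m$: the function $x\mapsto\wltd{A_x}{\bG}$ is upper semicontinuous for every unital $\bG$-$C(X)$-algebra $A$. They also show that the statement is false for $\bG=\bT^2$ \cite[Example 3.20]{CP}. To our knowledge even the cases of $\bZ/3$ and $\bS^1$ were undecided. The restriction to $\bZ/2^m$ comes from a lifting problem. Phillips, S{\o}rensen and Thiel \cite[\S 2]{PST} suggest that the cone $C_0((0,1])\otimes C(G)$ should be equivariantly projective for every finite group $G$, and prove it for $G=\bZ/2^m$. Without a group action, the projectivity of cones over finite-dimensional algebras is classical \cite{Lor}. With one, finite-dimensional algebras are known to be equivariantly semiprojective \cite{Phi}, and equivariant order zero maps are known to lift asymptotically \cite{FGT}.

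Here we settle the question for all compact quantum groups. Our main result, Theorem \ref{th:main}, says that
\begin{center}
\emph{the weak dimension is upper semicontinuous on all fields precisely when $\bG$ is finite.}
\end{center}
In Section \ref{se:lift} we solve the lifting problem, for any action of a compact quantum group on a finite-dimensional $C^*$-algebra. In Section \ref{se:fields} we deduce semicontinuity for finite $\bG$ and show that it is the only constraint on the dimension function. We also construct, for each infinite $\bG$, a continuous field in which a fiber of dimension at most $1$ is a limit of fibers of infinite dimension. The same construction shows that the plain dimension is upper semicontinuous only for the trivial quantum group. Section \ref{se:rat} proves the corresponding statement for the strong dimension and ordinary compact groups. It rests on a computation of the strong dimension of odd-dimensional rational $\theta$-spheres, of which \cite[Theorem 4.3 and Proposition 4.7]{CP} give special cases.

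\section{Preliminaries}\label{se:prel}

Tensor products of $C^*$-algebras are minimal, and $e(x):=\exp(2\pi ix)$. We refer to \cite{DC} for compact quantum groups and their actions. A compact quantum group $\bG=(C(\bG),\Delta)$ has a dense Hopf $*$-algebra
\[
\cO(\bG)=\bigoplus_{\pi\in\Irr(\bG)}\cO_\pi,\qquad \dim\cO_\pi=d_\pi^2,
\]
where $\cO_\pi$ is the coefficient space of the $d_\pi$-dimensional irreducible representation $\pi$. The antipode is bijective, and the Haar state $\varphi_\bG$ is faithful on $\cO(\bG)$. We write $\one$ for the trivial representation. The quantum group is \emph{finite} if $C(\bG)$ is finite-dimensional, or equivalently if $\Irr(\bG)$ is finite. The choice of completion $C(\bG)$ will play no role.

A \emph{$\bG$-algebra} is a $C^*$-algebra $A$ with a coassociative $*$-homomorphism $\delta:A\to A\otimes C(\bG)$ such that $\delta(A)(1\otimes C(\bG))$ has dense span. The density condition holds exactly when $A$ is generated by finite-dimensional $\cO(\bG)$-comodules. We do not require $\delta$ to be injective; see Remark \ref{re:inj}. A $\bG$-algebra $P$ is \emph{equivariantly projective} if equivariant $*$-homomorphisms out of $P$ lift equivariantly along all equivariant surjections.

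Let $F$ be unital, and let $t\in C_0((0,1])$ be the identity function. By \cite[Corollary 4.1]{WZ}, the formula $\psi(a)=\rho(t\otimes a)$ matches the $*$-homomorphisms $\rho:C_0((0,1])\otimes F\to A$ with the completely positive contractive (c.p.c.) order zero maps $\psi:F\to A$. These are therefore the c.p.c.\ maps satisfying
\begin{equation}\label{eq:oz}
\psi(a)\psi(b)=\psi(1)\psi(ab),\qquad a,b\in F.
\end{equation}
As $t\otimes F$ generates the cone, $\rho$ is equivariant if and only if $\psi$ is. The definitions of \cite{GHTW} thus take the following form.

\begin{definition}
A \emph{chart} of a $\bG$-algebra $A$ is an equivariant c.p.c.\ order zero map $C(\bG)\to A$. For unital $A$, the dimension $\wltd{A}{\bG}$ is the least $n$ for which there are charts $\psi_0,\dots,\psi_n$ with $\sum_j\psi_j(1)$ invertible, and $\ltd{A}{\bG}$ is the least $n$ for which the sum can be made $1$. For a compact group $G$, the dimension $\sltd{A}{G}$ is the least $n$ for which there is a unital equivariant $*$-homomorphism $C(E_nG)\to A$, where $E_nG$ is the join of $n+1$ copies of $G$. In each case the value is $\infty$ if no $n$ exists.
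\end{definition}

Let $X$ be compact Hausdorff. A unital \emph{$\bG$-$C(X)$-algebra}, or \emph{field}, is a unital $\bG$-algebra $A$ with a unital morphism from $C(X)$ into the central invariant elements. Its fibers $A_x:=A/C_0(X\setminus\{x\})A$ are again $\bG$-algebras. The quotient seminorms satisfy
\begin{equation}\label{eq:fibnorm}
\|a\|_x=\inf\{\|fa\|\ :\ f\in C(X),\ f(x)=1\},\qquad \|a\|=\sup_x\|a\|_x,
\end{equation}
and $x\mapsto\|a\|_x$ is upper semicontinuous \cite[\S 1]{Rie89}. The field is \emph{continuous} if all of these functions are continuous.

\section{Equivariant lifting}\label{se:lift}

Throughout this section $\bG$ is any compact quantum group and $F\neq0$ is a finite-dimensional $\bG$-algebra. We will write an order zero map out of $F$ in terms of a row vector, and then correct an arbitrary lift of that row. For $F=C(G)$, with $G$ a finite group, the idea is as follows. A row $x=(x_g)_{g\in G}$ gives orthogonal elements $x_gx_g^*$ when the matrix $x^*x$ is diagonal. If $x^*x$ is diagonal only modulo an ideal, it still dominates an invariant self-adjoint diagonal matrix that agrees with it modulo the ideal. We cut $x$ down to the positive part of that matrix.

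\begin{notation}
Being finite-dimensional, $F$ is an $\cO(\bG)$-comodule, so the expectation $(\id\otimes\varphi_\bG)\delta$ on $F$ is faithful. Composing it with a faithful state gives a faithful invariant state $\omega$. Fix an orthonormal basis $e_1=1,e_2,\dots,e_n$ of $F$ for the inner product $\omega(a^*b)$, and define $u$, $\lambda$ and $z$ by
\[
\delta(e_i)=\sum_j e_j\otimes u_{ji},\qquad \lambda(f)_{ij}=\omega(e_i^*fe_j),\qquad z=\sum_ie_ie_i^*.
\]
Thus $\lambda:F\to M_n$ is the GNS representation. The matrix $u\in M_n(\cO(\bG))$ is a corepresentation, and it is unitary because $\omega$ is invariant. Multiplicativity of $\delta$ gives
\begin{equation}\label{eq:cov}
u(\lambda(f)\otimes1)u^*=(\lambda\otimes\id)\delta(f).
\end{equation}
For a $\bG$-algebra $B$, applying $\delta$ entrywise, set
\[
\cR(B):=\{x\in M_{1\times n}(B):\delta(x)=(x\otimes1)u\},\qquad
\cM(B):=\{T\in M_n(B):\delta(T)=u^*(T\otimes1)u\}.
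\]
Then $\cM(B)$ is a $C^*$-algebra, $\cR(B)$ is a closed right $\cM(B)$-module, and $x^*x\in\cM(B)$ for $x\in\cR(B)$. Let $\cM_0(B)$ be the $C^*$-subalgebra of those $T\in\cM(B)$ that commute with $\lambda(F)$. Finally, put
\[
E(T):=\sum_i\lambda(e_i)T\lambda(e_i)^*,\qquad T\in M_n(B).
\]
This is the averaging operator attached to a quasi-basis, as in index theory \cite{Wat}.
\end{notation}

\begin{lemma}\label{le:rows}
Let $B$ be a $\bG$-algebra.
\begin{enumerate}[(1)]
\item The element $z$ is central and invariant, and $z\ge1$.
\item $E$ maps $\cM(B)$ into $\cM_0(B)$, and $E(T)\ge T$ for $T\ge0$.
\item An equivariant surjection $B\to C$ maps $\cR(B)$ onto $\cR(C)$.
\item The equivariant c.p.c.\ order zero maps $F\to B$ are exactly the maps $f\mapsto x\lambda(f)x^*$, where $x\in\cR(B)$ is a contraction with $x^*x\in\cM_0(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We will use the expansions
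\begin{equation}\label{eq:exp}
fe_j=\sum_i\lambda(f)_{ij}e_i,\qquad e_i^*f=\sum_j\lambda(f)_{ij}e_j^*.
\end{equation}
They show that $\sum_ife_i\otimes e_i^*=\sum_ie_i\otimes e_i^*f$ for all $f\in F$.

\textbf{(1) and (2)}: By the last identity, $z$ is central and $E(T)$ commutes with $\lambda(F)$. Both inequalities follow from $e_1=1$. For $T\in\cM(B)$, \eqref{eq:cov} and the unitarity of $u$ give
\[
u\,\delta(E(T))\,u^*=\sum_{i,j,k}\lambda(e_j)T\lambda(e_k)^*\otimes u_{ji}u_{ki}^*=E(T)\otimes1 ,
\]
so $E(T)\in\cM(B)$. In the same way $\delta(z)=\sum_{i,j,k}e_je_k^*\otimes u_{ji}u_{ki}^*=z\otimes1$.

\textbf{(3)}: Take any row $x$ over $B$ that lifts a given element of $\cR(C)$. Then $x':=(\id\otimes\varphi_\bG)(\delta(x)u^*)$ is another lift. Let $u^{(1)}$ and $u^{(2)}$ be the copies of $u$ in the two legs of $C(\bG)\otimes C(\bG)$, so that $u^{(2)*}=\Delta(u^*)u^{(1)}$. By coassociativity and the invariance of $\varphi_\bG$,
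\[
\delta(x')=(\id\otimes\id\otimes\varphi_\bG)\big((\id\otimes\Delta)(\delta(x)u^*)\,u^{(1)}\big)=(x'\otimes1)u .
\]

\textbf{(4)}: For $x$ as stated, $f\mapsto x\lambda(f)x^*$ is c.p.c. It is equivariant by \eqref{eq:cov}, and it satisfies \eqref{eq:oz} because $x^*x$ commutes with $\lambda(F)$. Conversely, let $\rho:C_0((0,1])\otimes F\to B$ be an equivariant $*$-homomorphism, and put $x_i:=\rho(t^{1/2}\otimes z^{-1/2}e_i)$. By (1), $x\in\cR(B)$. By \eqref{eq:exp}, both $x^*x\lambda(f)$ and $\lambda(f)x^*x$ have $(i,j)$ entry $\rho(t\otimes z^{-1}e_i^*fe_j)$, and
\[
x\lambda(f)x^*=\rho\Big(t\otimes z^{-1}\sum_jfe_je_j^*\Big)=\rho(t\otimes f).
\]
Taking $f=1$ shows that $\|x\|\le1$.
\end{proof}

The cutting-down step in the next proof is modeled on a standard device from Cuntz comparison; compare \cite[Lemma 2.2]{KR}.

\begin{theorem}\label{th:proj}
For every compact quantum group $\bG$ and every finite-dimensional $\bG$-algebra $F$, the cone $C_0((0,1])\otimes F$ is equivariantly projective.
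\end{theorem}
\begin{proof}
Let $B\to C$ be an equivariant surjection, and denote images under it by bars. By parts (3) and (4) of Lemma \ref{le:rows}, it suffices to prove the following. If $x\in\cR(B)$ satisfies $\|\bar x\|\le1$ and $\bar x^*\bar x\in\cM_0(C)$, then there is a contraction $y\in\cR(B)$ with $\bar y=\bar x$ and $y^*y\in\cM_0(B)$.

Set
\[
P:=x^*x,\qquad D_0:=\lambda(z)^{-1}E(P),\qquad D:=D_0-E(|P-D_0|).
\]
The matrix $\lambda(z)$ commutes with $u$ and with $\lambda(F)$, so Lemma \ref{le:rows} shows that $D_0$ and $D$ are self-adjoint elements of $\cM_0(B)$. Moreover,
\[
D\le D_0-|P-D_0|\le P.
\]
Since $\bar P$ commutes with $\lambda(F)$, we have $E(\bar P)=\lambda(z)\bar P$, and hence $\bar D=\bar D_0=\bar P$.

Let $Q:=c(D)$, where $c(s)=\min(\max(s,0),1)$. This is a positive contraction in $\cM_0(B)$ with $\bar Q=\bar P$. Put $w:=xQ^{1/2}$ and $T:=w^*w$. Then
\[
T=Q^{1/2}PQ^{1/2}\ge Q^{1/2}DQ^{1/2}\ge Q^2,
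\]
so $Q\le T^{1/2}$. For every continuous function $g\ge0$ it follows that
\begin{equation}\label{eq:dom}
\|Q^{1/2}g(T)Q^{1/2}\|=\|g(T)^{1/2}Qg(T)^{1/2}\|\le\|g(T)T^{1/2}\|.
\end{equation}

Now consider the rows
\[
y_k:=w\,(T+1/k)^{-1/2}Q^{1/2}\in\cR(B).
\]
With $g_k(s):=s^{1/2}(s+1/k)^{-1/2}$, we have
\[
(y_k-y_l)^*(y_k-y_l)=Q^{1/2}(g_k-g_l)^2(T)Q^{1/2},\qquad Q-y_k^*y_k=Q^{1/2}(1-g_k^2)(T)Q^{1/2}.
\]
The functions $g_k(s)s^{1/4}$ converge to $s^{1/4}$ uniformly on $[0,\|T\|]$. By \eqref{eq:dom}, the $y_k$ therefore converge in norm to some $y\in\cR(B)$, and $y^*y=Q$. Finally, $\bar w=\bar x\bar P^{1/2}$ and $\bar T=\bar P^2$, so
\[
\bar y=\lim_k\bar x\,\bar P(\bar P^2+1/k)^{-1/2}=\bar x. \qedhere
\]
\end{proof}

Taking $F=C(G)$ answers the question in \cite[\S 2]{PST}. It also extends the result on orthogonal Bernoulli shifts proved there from $\bZ/2^m$ to all finite groups.

\begin{corollary}
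Let $G$ be a finite group and $D$ a separable (semi)projective $C^*$-algebra. Then $C(G)\otimes D$, with the translation action, is equivariantly (semi)projective.
\end{corollary}
\begin{proof}
Let $\phi:C(G)\otimes D\to B/J$ be an equivariant $*$-homomorphism, $a\in D$ a strictly positive contraction, and $p\in C(G)$ a minimal projection. Lift the chart $f\mapsto\phi(f\otimes a)$ to a chart of $B$, and let $b$ be its value at $p$. The translates of $\overline{bBb}$ are mutually orthogonal, and the image of $\overline{bBb}$ in $B/J$ contains $\phi(p\otimes D)$. Solve the (partial) lifting problem for $p\otimes D$ within $\overline{bBb}$, and extend the solution by translation.
\end{proof}

\section{Dimension functions of fields}\label{se:fields}

With Theorem \ref{th:proj} available, the argument of \cite[Theorem 3.17]{CP} applies to every finite quantum group. We include it for completeness.

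\begin{proposition}\label{pr:usc}
Suppose that $C_0((0,1])\otimes C(\bG)$ is equivariantly projective, as it is for finite $\bG$. Then $x\mapsto\wltd{A_x}{\bG}$ is upper semicontinuous for every unital $\bG$-$C(X)$-algebra $A$.
\end{proposition}
\begin{proof}
If $\wltd{A_x}{\bG}\le n$, lift $n+1$ charts witnessing this to charts $\psi_0,\dots,\psi_n$ of $A$, and set $a:=\sum_j\psi_j(1)$. For some $\varepsilon>0$ we have $\|(\varepsilon-a)_+\|_x=0$. Hence $\|(\varepsilon-a)_+\|_y<\varepsilon/2$ for all $y$ near $x$. For such $y$ the image of $a$ in $A_y$ is at least $\varepsilon/2$, so $\wltd{A_y}{\bG}\le n$.
\end{proof}

The lifted charts can also be patched together, as is done for matrix bundles in \cite[Theorem 3.13]{CP}.

\begin{corollary}
Let $\bG$ be finite and $A$ a unital $\bG$-$C(X)$-algebra. Then $\wltd{A}{\bG}$ is finite if and only if every $\wltd{A_x}{\bG}$ is finite, and
\[
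\wltd{A}{\bG}+1\le(\dim X+1)\Big(\max_x\wltd{A_x}{\bG}+1\Big).
\]
\end{corollary}
\begin{proof}
Charts pass to quotients, which gives one direction. Suppose that all fibers have finite dimension. The preceding proof gives a finite open cover $(V_l)$ of $X$ and charts $\psi_{l,0},\dots,\psi_{l,n}$ of $A$, with $n=\max_x\wltd{A_x}{\bG}$, such that $\sum_j\psi_{l,j}(1)$ is invertible in each fiber over $V_l$. For a subordinate partition of unity $(g_l)$, the element $\sum_{l,j}g_l\psi_{l,j}(1)$ is invertible in every fiber, hence in $A$. If $\dim X<\infty$, we may first refine the cover to a union of $\dim X+1$ families of disjoint sets \cite[\S 1]{KW}. For fixed $j$, the sum of the $g_l\psi_{l,j}$ over one family is then a single chart.
\end{proof}

For the converse of Proposition \ref{pr:usc} we need algebras of large dimension. We obtain them by altering the multiplicities in the regular representation.

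\begin{notation}
Let $H=L^2(\bG)=\bigoplus_\pi H_\pi$, where $H_\pi$ is the image of $\cO_\pi$, and let $C(\bG)$ act on $H$ by left multiplication. The regular representation $U$, a unitary on the Hilbert module $H\otimes C(\bG)$, preserves each summand and satisfies $U(a\otimes1)U^*=\Delta(a)$. Let $(\epsilon_j)_{j\ge1}$ be the standard basis of $\ell^2$. For a function $m:\Irr(\bG)\to\bZ_{\ge1}$, set
\[
K_m:=\bigoplus_\pi H_\pi\otimes\operatorname{span}\{\epsilon_1,\dots,\epsilon_{m(\pi)}\}\subseteq H\otimes\ell^2,
\]
and let $U_m$ be the representation on $K_m$ obtained by restriction. The $\pi$-isotypic component of $K_m$ has dimension $d_\pi^2m(\pi)$. By a \emph{$\bG$-algebra on $K_m$} we mean a unital $C^*$-subalgebra of $B(K_m)$ that is a $\bG$-algebra under $\Ad U_m$.
\end{notation}

The next lemma extends the lower bounds for $\bZ/k$-actions on matrix algebras found in \cite[Theorems 4.1 and 4.4]{CPT}.

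\begin{lemma}\label{le:count}
Let $A$ be a $\bG$-algebra on $K_m$. Then
\[
\wltd{A}{\bG}+1\ge\sup_\pi\frac{m(\pi)}{m(\one)},
\]
and $\ltd{A}{\bG}=\infty$ unless $m$ is constant.
\end{lemma}
\begin{proof}
Let $\psi$ be a chart. The operator $\psi(1)$ is an intertwiner, so it restricts to an operator $\psi(1)_\pi$ on each of the finite-dimensional isotypic components. For $s>0$, let $L$ be the algebraic direct sum of the spaces $L_\pi:=\ker(\psi(1)_\pi-s)$. This is a right $\cO(\bG)$-comodule under $\xi\mapsto U_m(\xi\otimes1)=\sum\xi_{(0)}\otimes\xi_{(1)}$. For $a\in\cO(\bG)$ and $\xi\in L$, equivariance gives
\[
U_m(\psi(a)\xi\otimes1)=\sum\psi(a_{(1)})\xi_{(0)}\otimes a_{(2)}\xi_{(1)} .
\]
In particular $\psi(a)\xi$ has only finitely many nonzero isotypic components. Since $\psi(a)$ commutes with $\psi(1)$, it preserves $L$. By \eqref{eq:oz}, the rule $a\cdot\xi:=s^{-1}\psi(a)\xi$ thus makes $L$ a left module, and the displayed identity says that $L$ is a Hopf module.

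The fundamental theorem of Hopf modules \cite[Theorem 1.9.4]{Mon}, applied to the Hopf algebra $\cO(\bG)^{\mathrm{op}}$, states that multiplication $\cO(\bG)\otimes L_\one\to L$ is an isomorphism of comodules. Hence $\dim L_\pi=d_\pi^2\dim L_\one$. Summing over the eigenvalues $s$, we find
\[
\rank\psi(1)_\pi=d_\pi^2\rank\psi(1)_\one\le d_\pi^2m(\one),\qquad \Tr\psi(1)_\pi=d_\pi^2\Tr\psi(1)_\one .
\]
If $\sum_{j=0}^n\psi_j(1)$ is invertible, the first relation gives $d_\pi^2m(\pi)\le(n+1)d_\pi^2m(\one)$. If the sum is $1$, the second gives $m(\pi)=m(\one)$.
\end{proof}

On the other hand, if $m$ is large and varies slowly, then $K_m$ carries two \emph{approximate} charts that sum to $1$. The construction combines two familiar tools: length operators with bounded commutators \cite{Con}, and slowly varying cutoffs, as used for cones in \cite{Voi}.

\begin{theorem}\label{th:jump}
Let $\bG$ be a nontrivial compact quantum group. There are a unital continuous field $A$ of $\bG$-algebras over a compact space $X$, a dense subset $I\subseteq X$, and a point $\mu\in X$ such that
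\[
\ltd{A_\mu}{\bG}\le1\qquad\text{and}\qquad\ltd{A_i}{\bG}=\infty\quad\text{for all }i\in I.
\]
If $\bG$ is infinite, then moreover $\wltd{A_i}{\bG}=\infty$ for all $i\in I$. If $C(\bG)$ is separable, we may take $A$ separable and $X=I\sqcup\{\mu\}$ a convergent sequence.
\end{theorem}
\begin{proof}
\textbf{The multiplicities.} Let $I$ be the directed set of pairs $i=(\Sigma,N)$, where $\Sigma\subseteq\Irr(\bG)$ is finite and closed under conjugation, and $N\ge1$. Join $\pi$ to $\pi'$ whenever $\pi'\le\sigma\otimes\pi$ for some $\sigma\in\Sigma$. By Frobenius reciprocity this defines a locally finite undirected graph on $\Irr(\bG)$.

We choose a nonconstant function $\ell:\Irr(\bG)\to\bZ_{\ge0}$ that changes by at most $1$ along each edge, and that is unbounded if $\bG$ is infinite. For finite $\bG$, take the indicator function of $\one$. If the graph has an infinite component, take the distance to a base point on that component, and $0$ elsewhere. In the remaining case there are infinitely many components, and any unbounded function that is constant on each of them will do. Put $m=m_i:=N+\ell$.

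\textbf{Two approximate charts.} Define $h$ on $H\otimes\ell^2$, and a self-adjoint unitary $v$ on $K_m$, by
\[
h(\xi\otimes\epsilon_j):=\Big(1-\frac{j}{m(\pi)+1}\Big)_+\xi\otimes\epsilon_j,\qquad
v(\xi\otimes\epsilon_j):=\xi\otimes\epsilon_{m(\pi)+1-j}\qquad(\xi\in H_\pi).
\]
Both are intertwiners, $h$ is supported on $K_m$, and $h+vhv=1$ on $K_m$. The maps $C(\bG)\to B(K_m)$ given by
\[
\psi_{0,i}(a):=h^{1/2}(a\otimes1)h^{1/2},\qquad\psi_{1,i}(a):=v\,\psi_{0,i}(a)\,v
\]
are therefore c.p.c.\ and equivariant, and $\psi_{0,i}(1)+\psi_{1,i}(1)=1$. Direct multiplication gives
\begin{equation}\label{eq:defect}
\|\psi_{r,i}(a)\psi_{r,i}(b)-\psi_{r,i}(1)\psi_{r,i}(ab)\|\le\|[h,a\otimes1]\|\,\|b\|,\qquad r=0,1.
\end{equation}

Let $P_k$ be the projection of $H$ onto $\bigoplus_{m(\pi)=k}H_\pi$. On $H\otimes\epsilon_j$, the operator $h$ acts as $\sum_{k\ge N}g_j(k)P_k$, where $g_j(k)=(1-j/(k+1))_+$. The difference $g_j(k+1)-g_j(k)$ is $j/((k+1)(k+2))$ for $j\le k+1$ and $0$ otherwise, so it lies in $[0,1/N]$. If $a\in\cO_\sigma$ with $\sigma\in\Sigma$, then $P_{k'}aP_k=0$ whenever $|k-k'|>1$. On $H\otimes\epsilon_j$ the commutator $[h,a\otimes1]$ is thus
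\[
\sum_{\pm}\sum_k\big(g_j(k\pm1)-g_j(k)\big)P_{k\pm1}aP_k .
\]
Each inner sum has norm at most $\|a\|/N$, because its terms have mutually orthogonal domains and ranges. By linearity and density, the right-hand side of \eqref{eq:defect} tends to $0$ along $I$ for all $a,b\in C(\bG)$.

\textbf{The field.} Let $\Psi_r(a):=(\psi_{r,i}(a))_{i\in I}$, and let $A\subseteq\prod_iB(K_{m_i})$ be the $C^*$-algebra generated by $\ell^\infty(I)$ and the ranges of $\Psi_0$ and $\Psi_1$. Conjugation by $\bigoplus_iU_{m_i}$ fixes $\ell^\infty(I)$ and sends $\Psi_r(a)\otimes1$ to $(\Psi_r\otimes\id)\Delta(a)$. It therefore makes $A$ a $\bG$-$C(X)$-algebra, where $X=\beta I$ is the Stone-\v{C}ech compactification of the discrete set $I$. By \eqref{eq:fibnorm}, $\|(a_i)\|_x=\lim_{i\to x}\|a_i\|$ for each ultrafilter $x$, so the field is continuous.

The fiber at $i\in I$ is a $\bG$-algebra on $K_{m_i}$, and Lemma \ref{le:count} gives the claims about its dimensions. Let $\mu$ be an ultrafilter containing all tails of $I$. By \eqref{eq:defect}, $\Psi_0$ and $\Psi_1$ induce charts of $A_\mu$, and their values at $1$ sum to $1$.

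Finally, suppose that $C(\bG)$ is separable. Then $\Irr(\bG)$ is countable, and we may replace $I$ by a cofinal sequence. The ranges of $\Psi_0$ and $\Psi_1$ generate a separable $C^*$-algebra. After passing to a subsequence, $\|a_i\|$ converges for every $(a_i)$ in that algebra. We then use convergent sequences in place of $\ell^\infty(I)$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{th:main}
For a compact quantum group $\bG$, the following conditions are equivalent.
\begin{enumerate}[(a)]
\item $\bG$ is finite.
\item The cone $C_0((0,1])\otimes C(\bG)$ is equivariantly projective.
\item The function $x\mapsto\wltd{A_x}{\bG}$ is upper semicontinuous for every unital $\bG$-$C(X)$-algebra $A$.
\item That function is upper semicontinuous for every unital continuous field of $\bG$-algebras.
\end{enumerate}
The analogues of (c) and (d) for the plain dimension hold if and only if $\bG$ is trivial.
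\end{theorem}
\begin{proof}
Theorem \ref{th:proj} gives (a) $\Rightarrow$ (b), Proposition \ref{pr:usc} gives (b) $\Rightarrow$ (c), and (c) $\Rightarrow$ (d) is clear. The weak dimension is at most the plain one, so Theorem \ref{th:jump} gives (d) $\Rightarrow$ (a). It gives the last claim as well, since all dimensions vanish for the trivial group.
\end{proof}

\begin{remark}\label{re:inj}
In \cite{GHTW}, a non-injective coaction is made injective by dividing out its kernel. This convention does not affect Theorem \ref{th:jump}: the coactions on $A$ and on the $A_i$ are injective, and dividing $A_\mu$ by an invariant ideal cannot raise its dimension. For finite quantum groups and for compact groups, all coactions are injective.
\end{remark}

For finite $\bG$, nothing beyond upper semicontinuity can be said about the dimension function.

\begin{theorem}\label{th:realize}
Let $\bG$ be a nontrivial finite quantum group and $X$ a compact Hausdorff space. A function $f:X\to\bZ_{\ge0}\sqcup\{\infty\}$ has the form $x\mapsto\wltd{A_x}{\bG}$ for a unital continuous field $A$ if and only if it is upper semicontinuous.
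\end{theorem}
\begin{proof}
It remains to realize a given upper semicontinuous $f$. For $k\ge1$, let $F_k:=B(K_m)$, where $m(\one)=1$ and $m(\pi)=k+1$ for $\pi\ne\one$. For $1\le j\le k+1$, define an isometric intertwiner $v_j:H\to K_m$ by $v_j\xi=\xi\otimes\epsilon_{\min(j,m(\pi))}$ for $\xi\in H_\pi$. The maps $a\mapsto v_jav_j^*$ are charts, and $\sum_jv_jv_j^*\ge1$. Together with Lemma \ref{le:count}, this shows that $\wltd{F_k}{\bG}=k$.

The coaction embeds $F_k$ equivariantly in $(F_k\otimes C(\bG),\id\otimes\Delta)$, and the latter has the unital chart $a\mapsto1\otimes a$. Consider the decreasing chain of unital $\bG$-algebras
\[
B_n:=\prod_{1\le k\le n}\delta(F_k)\times\prod_{k>n}\big(F_k\otimes C(\bG)\big)\quad(n\ge0),\qquad B_\infty:=\bC1 .
\]
For finite $n$, taking charts factor by factor gives $\wltd{B_n}{\bG}\le n$. Equality holds because $B_n$ surjects onto $F_n$ when $n\ge1$. The algebra $B_\infty$ has no nonzero chart: such a chart would be a multiple of an invariant character, hence of $\varphi_\bG$, and the faithful state $\varphi_\bG$ is not multiplicative. So $\wltd{B_\infty}{\bG}=\infty$.

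Now let
\[
A:=\{a\in C(X,B_0)\ :\ a(x)\in B_{f(x)}\text{ for all }x\in X\}.
\]
This is a continuous field with $\|a\|_x=\|a(x)\|$. Given $b\in B_{f(x)}$, choose $g\in C(X)$ with $g(x)=1$ that vanishes off the open set $\{y:f(y)\le f(x)\}$. Then $gb\in A$. Hence $A_x\cong B_{f(x)}$ for every $x$.
\end{proof}

\section{Rational spheres and the strong dimension}\label{se:rat}

For a real antisymmetric $n\times n$ matrix $\theta$, the Natsume-Olsen sphere $C(\bS^{2n-1}_\theta)$ \cite{NO} is the universal unital $C^*$-algebra generated by normal elements $z_1,\dots,z_n$ subject to
\[
z_lz_j=e(\theta_{jl})z_jz_l,\qquad\sum_jz_jz_j^*=1.
\]
The group $\bZ/k$ acts by $z_j\mapsto e(1/k)z_j$. For $n=2$ we identify $\theta$ with $\theta_{12}$. The algebras $C(\bS^3_\theta)$ then form a continuous field in which $z_1$ and $z_2$ are continuous sections; see \cite[Theorem 8.13]{Rie93} and \cite[\S 2]{CP}.

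For $\theta=p/q$ in lowest terms with $q>1$, it is shown in \cite[Proposition 4.7]{CP} that $\sltd{C(\bS^3_\theta)}{\bZ/q}=\infty$. The proof compares the monodromy of eigenspaces over the two core circles of the sphere, and \cite[Remark 4.8]{CP} explains why it does not extend to proper divisors of $q$. We follow the same strategy, but track eigenvalues with multiplicity, which removes the difficulty.

\begin{proposition}\label{pr:mono}
Let $\theta=p/q$ be in lowest terms, and let $r>1$ divide $q$. If $Z:=\bZ/r$ acts freely on a compact Hausdorff space $Y$, then there is no unital equivariant $*$-homomorphism $\phi:C(Y)\to C(\bS^3_\theta)$.
\end{proposition}
\begin{proof}
Put $d:=q/r$. Let $C:=\operatorname{diag}(e(j/q))_{0\le j<q}$, and let $V$ be the cyclic permutation matrix with $VCV^*=e(1/q)C$. For $s,\tau\in[0,1]$, define a representation $\eta_{s,\tau}:C(\bS^3_\theta)\to M_q$ by
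\[
z_1\mapsto\sqrt{1-\tau}\;e(s/q)\,C,\qquad z_2\mapsto\sqrt\tau\;V^p .
\]
Then $\eta_{1,\tau}=\Ad V\circ\eta_{0,\tau}$. Choose $b$ with $bp\equiv-d\pmod q$. Conjugation by $V^dC^b$ multiplies both $C$ and $V^p$ by $e(1/r)$, so each $\eta_{s,\tau}$ is unitarily equivalent to its translates under $Z$.

Suppose that $\phi$ exists. The representation $\eta_{s,\tau}\circ\phi$ is a sum of evaluations at $q$ points of $Y$, counted with multiplicity. This multiset is $Z$-invariant, so it is a sum of $d$ orbits. It thus defines a point $\gamma_\tau(s)$ of the symmetric product
\[
\mathcal S:=(Y/Z)^d/S_d=Y^d/W,\qquad W:=Z^d\rtimes S_d .
\]
The compact space $\mathcal S$ embeds in the measures on $Y/Z$ with the weak$^*$ topology, and $\gamma_\tau(s)$ corresponds to the measure $f\mapsto\frac1r\Tr\eta_{s,\tau}(\phi(f))$. Hence $\gamma_\tau(s)$ is jointly continuous. Since $\gamma_\tau(0)=\gamma_\tau(1)$, we have a free homotopy of loops. The loop $\gamma_1$ is constant, because $\eta_{s,1}$ does not depend on $s$.

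Let $\chi:W\to Z$ be the homomorphism that sums the $d$ coordinates. If an element of $W$ fixes a point of $Y^d$, then the sum of its coordinates over each cycle of its permutation fixes a point of $Y$, and so vanishes. All stabilizers therefore lie in $\ker\chi$. It follows that $Z=W/\ker\chi$ acts freely on $Y^d/\ker\chi$, and that
\[
Y^d/\ker\chi\longrightarrow\mathcal S
\]
is a covering with deck group $Z$.

The representations $\eta_{s,0}$ factor through the equivariant quotient $C(\bS^3_\theta)\to C(\bS^1)$ that kills $z_2$. The composite of $\phi$ with this quotient is dual to an equivariant map $g:\bS^1\to Y$. The loop $\gamma_0$ is then the image of the path
\[
s\longmapsto\Big(g\big(e(\tfrac{s}{q})\big),\ g\big(e(\tfrac{s+1}{q})\big),\ \dots,\ g\big(e(\tfrac{s+d-1}{q})\big)\Big)\in Y^d .
\]
Since $e(d/q)=e(1/r)$, the end point is obtained from the starting point by translating the first entry by a generator of $Z$ and permuting cyclically. So the lift of $\gamma_0$ to $Y^d/\ker\chi$ does not close up. This is impossible for a loop that is homotopic to a constant.
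\end{proof}

The case of the next result in which $k=2$ and $q$ is odd is contained in \cite[Theorem 4.3]{CP}, and our proof of the finite case adapts the one given there.

\begin{theorem}\label{th:spheres}
Let $n,k\ge2$, and let $\theta$ be a rational antisymmetric $n\times n$ matrix whose entries have least common denominator $q$. Then
\[
\sltd{C(\bS^{2n-1}_\theta)}{\bZ/k}=\begin{cases}2n-1&\text{if }\gcd(k,q)=1,\\ \infty&\text{otherwise.}\end{cases}
\]
\end{theorem}
\begin{proof}
If $\gcd(k,q)>1$, some $r>1$ divides both $k$ and the denominator of an entry $\theta_{jl}$. Killing all generators other than $z_j$ and $z_l$ gives an equivariant map onto $C(\bS^3_{\theta_{jl}})$. Now apply Proposition \ref{pr:mono} to the free $\bZ/r$-spaces $E_m(\bZ/k)$.

Suppose that $\gcd(k,q)=1$. Choose $M>0$ with $q\mid M$ and $M\equiv1\pmod k$, and let $g(z):=z^M/|z|^{M-1}$, with $g(0)=0$. By the Fuglede-Putnam theorem,
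\[
z_l\,g(z_j)=g(e(\theta_{jl})z_j)\,z_l=g(z_j)\,z_l .
\]
The normal elements $g(z_j)$ are thus central, and they define a unital equivariant map $C(\bS^{2n-1})\to C(\bS^{2n-1}_\theta)$. The space $E_m(\bZ/k)$ is an $(m-1)$-connected free complex of dimension $m$. In particular there is an equivariant map $\bS^{2n-1}\to E_{2n-1}(\bZ/k)$, which gives the upper bound.

For $m<2n-1$ there is likewise an equivariant map $E_m(\bZ/k)\to\bS^{2n-1}$, and it is nullhomotopic for dimension reasons. If the strong dimension were $m$, we would obtain a unital equivariant map $C(\bS^{2n-1})\to C(\bS^{2n-1}_\theta)$ that is zero on $K_1$. However, every unital $\bZ/k$-equivariant map between these algebras is nonzero on $K_1$ by \cite[Corollary 4.12]{Pas}.
\end{proof}

Letting the denominators grow gives the remaining failure of semicontinuity.

\begin{theorem}\label{th:strong}
For every nontrivial compact group $G$, there is a unital continuous field of $G$-algebras in which a fiber of strong dimension at most $3$ is a limit of fibers of infinite strong dimension.
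\end{theorem}
\begin{proof}
Suppose first that $G$ has a subgroup $Z\cong\bZ/r$ with $r>1$. Let $A$ be the continuous field of spheres $C(\bS^3_\theta)$ over $X:=\{0\}\cup\{1/(rN):N\ge1\}$, with its $Z$-action $\alpha$. Consider the induced $G$-algebra
\[
B:=\{f\in C(G,A)\ :\ f(gh)=\alpha_h^{-1}(f(g))\text{ for all }g\in G,\ h\in Z\}.
\]
We have $\|f\|_\theta=\max_g\|f(g)\|_\theta$, which is continuous in $\theta$ because $f(G)$ is compact. The fiber $B_\theta$ is the algebra induced from $A_\theta$, since an element of the latter can be lifted to $C(G,A)$ and averaged over $Z$.

For $\theta\ne0$, evaluation at the identity is a unital $Z$-equivariant map $B_\theta\to C(\bS^3_\theta)$. As $Z$ acts freely on each $E_mG$, Proposition \ref{pr:mono} gives $\sltd{B_\theta}{G}=\infty$. On the other hand, $B_0=C(G\times_Z\bS^3)$. A $Z$-equivariant map $\bS^3\to E_3Z\subseteq E_3G$ extends to a $G$-equivariant map $G\times_Z\bS^3\to E_3G$, so $\sltd{B_0}{G}\le3$.

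If $G$ is torsion-free, then it is not a Lie group, so the kernels of its finite-dimensional representations are all nontrivial. Let $I$ be the set of these kernels, directed downward, and consider the continuous field
\[
B:=\{f\in C(\beta I,C(G))\ :\ f(N)\in C(G/N)\text{ for all }N\in I\}.
\]
The fiber at $N\in I$ is $C(G/N)$. Its strong dimension is infinite, because the non-free $G$-space $G/N$ has no equivariant map to any $E_mG$. Each matrix coefficient of $G$ lies in $C(G/N)$ for all $N$ in some tail of $I$. The fiber at an ultrafilter containing all tails is therefore $C(G)$, which has strong dimension $0$.
\end{proof}

\begin{remark}
The strong dimension is also defined for compact quantum groups \cite{GHTW}. Our proof of Theorem \ref{th:strong} uses classical subgroups and covering spaces, and we have not determined whether that theorem extends to all nontrivial compact quantum groups. We also leave open the strong dimension of $C(\bS^3_\theta)$ for irrational $\theta$.
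\end{remark}

\end{document}
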